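\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\Bbbk}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\coev}{\mathsf{coev}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Gm}{\mathbb{G}_m}
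\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\FPdim}{FPdim}

\begin{document}

\title[Separable algebras in finite tensor categories]{Separable algebras in group scheme-theoretical and other finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morales, M\"uller, Plavnik, Ros Camacho, Tabiri and Walton represented the Morita classes of indecomposable, separable algebras in a group-theoretical fusion category of characteristic zero by finitely many explicit Frobenius algebras, which are in general not connected. We strengthen this in two directions. First, for group scheme-theoretical categories in any characteristic, we list the division algebras up to isomorphism and decide which are separable and which are special Frobenius. This gives explicit connected representatives. Second, in every finite tensor category, we show that an indecomposable, separable algebra is Morita equivalent to a separable Frobenius division algebra, which proves a conjecture of Gainutdinov, Runkel and Wang. We also show that there are only finitely many such Morita classes in characteristic zero, and that this finiteness fails in every positive characteristic.
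\end{abstract}

\keywords{division algebra, finite tensor category, Frobenius algebra, group scheme-theoretical category, Morita equivalence, Ocneanu rigidity, separable algebra}

\maketitle

\section{Introduction}

This work aims to classify separable algebras by means of connected Frobenius representatives, without assuming that the ambient category is semisimple. The ground field $\kk$ is algebraically closed of characteristic $p\geq 0$. When $p=0$, every positive integer counts as prime to $p$.

Take a finite group $G$ with a 3-cocycle $\omega$. A subgroup $L$ and a 2-cochain $\psi$ with $d\psi=\omega|_L$ determine a twisted group algebra $A(L,\psi)$ in $\mathsf{Vec}_G^\omega$. The bimodules over one such algebra $A(K,\beta)$ form the \emph{group-theoretical category} $\C(G,\omega,K,\beta)$. Building on work of V.~Ostrik \cite{Ostrik} and S.~Natale \cite{Natale}, Y.~Morales et al.\ proved the following.

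\begin{theorem}\cite[Theorem~1.7]{M+}\label{thm:source}
Let $p=0$. As $(L,\psi)$ runs over the finitely many conjugacy classes of pairs, the \emph{twisted Hecke algebras} $A(K,\beta)\otimes A(L,\psi)\otimes A(K,\beta)$ represent the Morita classes of indecomposable, separable algebras in $\C(G,\omega,K,\beta)$. \qed
\end{theorem}

These representatives are special Frobenius, but they are connected only if $K\cap L=1$ \cite{M+}. In positive characteristic they can fail to be separable, even when their Morita class contains the unit object [Remark~\ref{rem:Hecke}]. We use instead \emph{division algebras}, that is, algebras that are simple as right modules over themselves. Division algebras are always connected.

We allow $G$ to be any finite group scheme, so that $\C(G,\omega,K,\beta)$ is a \emph{group scheme-theoretical category} in the sense of S.~Gelaki \cite{Gelaki}. Given $(L,\psi)$, put $H=K\cap L$ and $\xi=(\beta/\psi)|_H$. To a projective representation $V$ of $H$ with cocycle $\xi$ we attach an algebra $A^{K,\beta}(L,\psi,V)$ [Definition~\ref{def:induced}]. If $K/H$ is \'etale, as it is whenever $G$ is a group or the algebra is separable, then
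\[
A^{K,\beta}(L,\psi,V)\cong A(K,\beta)\otimes_{A(H,\beta)}\bigl(\End(V)\otimes A(L,\psi)\bigr)\otimes_{A(H,\beta)}A(K,\beta),
\]
with the multiplication written out in Proposition~\ref{prop:formula}. We say that $H$ has \emph{invertible index} in $L$ if $\OO(L/H)$ has an $L$-invariant linear form that does not vanish at $1$. For groups this means that $[L:H]$ is prime to $p$.

\begin{theorem}[Theorems~\ref{thm:iso}, \ref{thm:sep} and~\ref{thm:Morita}]\label{thm:A}
The following statements hold in any group scheme-theoretical category $\C(G,\omega,K,\beta)$.
\begin{enumerate}
\item The division algebras are, up to isomorphism, the algebras $A^{K,\beta}(L,\psi,V)$ with $V$ irreducible. Two of them are isomorphic exactly when the triples $(L,\psi,V)$ are conjugate under $K(\kk)$, and are Morita equivalent exactly when the pairs $(L,\psi)$ are conjugate under $G(\kk)$.
\item Such an algebra is separable if and only if $K/H$ is \'etale, $H$ has invertible index in $L$, and $\dim V$ is prime to $p$. It is then Frobenius.
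\item It is special Frobenius if and only if its Frobenius--Perron dimension, which equals $[K:H]\,[L:H]\,(\dim V)^2$, is prime to $p$.
\item Every indecomposable, separable algebra is Morita equivalent to one of the algebras in \textnormal{(b)}.
\end{enumerate}
\end{theorem}

Hence for $p=0$ we obtain all connected separable algebras up to isomorphism, and each class in Theorem~\ref{thm:source} receives a representative that is both connected and special Frobenius. For a group $G$ and $p>0$, the class of $(L,\psi)$ contains a separable algebra exactly when a Sylow $p$-subgroup of $L$ is conjugate to a subgroup of $K$ [Corollary~\ref{cor:Sylow}].

One may then ask what remains of Theorem~\ref{thm:source} when there is no group at all. Our second result is that a finite list of separable Frobenius representatives still exists.

\begin{theorem}[Theorems~\ref{thm:division} and~\ref{thm:finite}, Example~\ref{ex:infinite}]\label{thm:B}
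Let $\C$ be a finite tensor category.
\begin{enumerate}
\item Every indecomposable, separable algebra in $\C$ is Morita equivalent to a connected Frobenius algebra with $m\Delta=\id$ that is simple both as a left and as a right module over itself.
\item If $p=0$, then $\C$ has finitely many separable division algebras up to isomorphism, and hence finitely many Morita classes of indecomposable, separable algebras.
\item For each $p>0$, both conclusions of \textnormal{(b)} fail in a group scheme-theoretical category of Frobenius--Perron dimension $p^2$.
\end{enumerate}
\end{theorem}

Part (a), without the Frobenius property, was conjectured by A.~Gainutdinov, I.~Runkel and B.~Wang \cite{GRW}. Part (b) is a non-semisimple form of Ocneanu rigidity. It is known for fusion categories \cite[Corollary~9.1.6]{EGNO}, and Gainutdinov and R.~Laugwitz found finitely many classes for Sweedler's Hopf algebra, whose exact module categories come in continuous families \cite{GL}. The closest general result is due to T.~A.~Azzouz, M.~Ghosh and S.~Palcoux: a \emph{fixed} object carries finitely many separable algebra structures up to isomorphism \cite[Theorem~1.1]{AGP}. That holds in all characteristics, whereas (b) does not. The difference is that objects of a given length can move in families.

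We rely on Gelaki's classification of exact module categories \cite{Gelaki}, and on the theorem of K.~Coulembier, M.~Stroi\'nski and T.~Zorman that simple algebras are exact \cite{CSZ}. The description of simple bimodules by double cosets and projective representations is due to Ostrik \cite{Ostrik} for groups, and to Gelaki and G.~Sanmarco \cite{GS} for group schemes. Theorem~\ref{thm:A}(a) is an explicit working out of these results; the main new content of Theorem~\ref{thm:A} is in (b)--(d). We do not decide whether the representative in Theorem~\ref{thm:B}(a) is always special when $p=0$.

\medskip

Section~\ref{sec:prelim} collects background, and Section~\ref{sec:bimod} expresses algebras in a category of bimodules as internal Ends. Theorem~\ref{thm:B}(a,b) is proved in Section~\ref{sec:general}. Twisted group algebras are treated in Section~\ref{sec:pointed}, and the algebras $A^{K,\beta}(L,\psi,V)$ in Section~\ref{sec:gt}. Their Morita classes, and the example for Theorem~\ref{thm:B}(c), are the subject of Section~\ref{sec:rep}.

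\section{Preliminaries on finite tensor categories}\label{sec:prelim}

Let $\C$ be a finite tensor category over $\kk$ in the sense of \cite{EGNO}. Associativity constraints are suppressed, except in explicit formulas.

\subsection{Algebraic structures}

\begin{definition}
Let $(R,m,u)$ be a nonzero algebra in $\C$.
\begin{enumerate}
\item $R$ is \emph{simple} if it is simple as an $R$-bimodule, and is a \emph{division algebra} if it is simple as a right $R$-module.
\item $R$ is \emph{connected} if $\dim\Hom_\C(\unit,R)=1$, and is \emph{indecomposable} if it is not a product of two nonzero algebras.
\item $R$ is \emph{separable} if $m$ has a section as a map of $R$-bimodules.
\item $R$ is \emph{Frobenius} if it has a coalgebra structure $(\Delta,\varepsilon)$ in which $\Delta$ is a bimodule map. It is \emph{special Frobenius} if this structure can be chosen with $m\Delta=\id$ and $\varepsilon u\neq0$.
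\end{enumerate}
\end{definition}

A division algebra is simple, and it is connected by Schur's lemma. We write $\C_B$ for the category of right $B$-modules and ${}_A\C_B$ for that of $(A,B)$-bimodules. Algebras $A$ and $B$ are \emph{Morita equivalent} if there is an invertible $(A,B)$-bimodule; equivalently, $\C_A\simeq\C_B$ as $\C$-module categories. An algebra $B$ is \emph{exact} if $P\otimes M$ is projective in $\C_B$ for all projective $P\in\C$ and all $M\in\C_B$.

\begin{theorem}\cite[Theorem~7.1]{CSZ}
An algebra in $\C$ is exact if and only if it is a finite product of simple algebras. \qed
\end{theorem}

A separable algebra $B$ is exact, because each module $M$ is a summand of $M\otimes B$. Thus indecomposable, separable algebras are simple.

\subsection{Duals and traces of bimodules}\label{sec:duals}

The bimodules over a finite product of simple algebras form a finite multitensor category, and the factors are the simple summands of its unit \cite[Sections~7.11 and~7.12]{EGNO}. So for simple algebras $A$ and $B$, the category ${}_A\C_A$ is a finite tensor category, $\otimes_B$ is exact, and a tensor product over $B$ of nonzero modules is nonzero. Each $X\in{}_A\C_B$ has a dual $X^\vee\in{}_B\C_A$, the internal Hom from $X$ to $B$ in $\C_B$, with morphisms
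\[
\ev_X\colon X^\vee\otimes_AX\to B,\qquad \coev_X\colon A\to X\otimes_BX^\vee .
\]
The functor $X\mapsto X^\vee$ is an anti-equivalence. For $A=B=\unit$ we write $X^*$.

\begin{definition}[$E(X)$, $\tr$]
Let $A,B$ be simple algebras and $0\neq X\in{}_A\C_B$.
\begin{enumerate}
\item $E(X):=X\otimes_BX^\vee$ is the algebra in ${}_A\C_A$ with multiplication $\id\otimes\ev_X\otimes\id$ and unit $\coev_X$.
\item We call $X$ \emph{split} if $\ev_X$ has a section in ${}_B\C_B$.
\item The \emph{trace} of a morphism $f\colon X^{\vee\vee}\to X$ is
\[
\tr(f):=\ev_X\,(\id\otimes f)\,\coev_{X^\vee}\in\End_{{}_B\C_B}(B)=\kk .
\]
\end{enumerate}
\end{definition}

As an algebra in $\C$, $E(X)$ is the internal End of $X\in\C_B$. Hence $X$ is an invertible $(E(X),B)$-bimodule with inverse $X^\vee$ \cite[Theorem~7.10.1]{EGNO}.

By adjunction, every morphism $B\to X^\vee\otimes_AX$ has the form $(\id\otimes f)\coev_{X^\vee}$. Therefore
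\begin{equation}\label{eq:split}
X\text{ is split}\iff\tr(f)\neq0\text{ for some }f\colon X^{\vee\vee}\to X.
\end{equation}
Traces are multiplicative under tensor product. They are also additive: if $Y\subset X$ and $f(Y^{\vee\vee})\subset Y$, then $\tr(f)$ is the sum of the traces induced on $Y$ and on $X/Y$ \cite[Propositions~4.7.3 and~4.7.5]{EGNO}.

\section{Algebras in a category of bimodules}\label{sec:bimod}

We first compare Morita equivalence in $\C$ and in ${}_A\C_A$. The next observation extends \cite[Theorem~1.8]{M+}, in which $\C$ is fusion and $A$ is connected and special Frobenius.

\begin{proposition}\label{prop:forget}
Let $A$ be any nonzero algebra in $\C$.
\begin{enumerate}
\item An algebra in ${}_A\C_A$ is the same as an algebra $R$ in $\C$ with an algebra map $A\to R$. Bimodules between such algebras, and their tensor products, are the same in ${}_A\C_A$ and in $\C$.
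\item The forgetful functor gives a bijection from Morita classes of algebras in ${}_A\C_A$ to Morita classes of algebras in $\C$, with inverse $B\mapsto A\otimes B\otimes A^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The unit of $R$ is a map $A\to R$. By the unit axioms, the actions of $A$ on $R$ and on a bimodule are obtained by restriction along the units. Conversely, for these restricted actions, associativity makes all structure maps $A$-balanced and $A$-linear. The relations defining $\otimes_R$ include those defining $\otimes_A$, so the tensor products agree.

(b) By (a), invertible bimodules are the same in both categories, so the map is well defined and injective. The algebra $A\otimes B\otimes A^*$ is the internal End of $A\otimes B\in\C_B$, and the left action of $A$ gives an algebra map into it. The bimodules $A\otimes B$ and $B\otimes A^*$ form a Morita context between it and $B$. Both pairings are epic, because $A^*\otimes A\to\unit$ is epic. So the context is an equivalence, and the map is surjective.
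\end{proof}

\begin{proposition}\label{prop:dictionary}
Let $A$ be a simple algebra in $\C$. Every simple algebra $R$ in ${}_A\C_A$ is isomorphic to $E(X)$ for some $X\in{}_A\C_B$, where $B$ is any algebra Morita equivalent to $R$ in $\C$. Moreover, the following hold in ${}_A\C_A$, for simple algebras $B,B'$ and nonzero $X\in{}_A\C_B$, $X'\in{}_A\C_{B'}$.
\begin{enumerate}
\item $E(X)\cong E(X')$ as algebras if and only if $X\cong X'\otimes_{B'}J$ for some invertible $J\in{}_{B'}\C_B$.
\item $E(X)$ is simple as a right module if and only if $X$ is simple, if and only if $E(X)$ is simple as a left module.
\item $E(X)$ is separable if and only if $X$ is split.
\item The unit of $E(X)$ has a retraction if and only if $X^\vee$ is split.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:forget}(a), $R$ is simple in $\C$, and then so is $B$. Take an invertible $(R,B)$-bimodule $X$ and restrict it along $A\to R$. Then $R\cong E(X)$. For the remaining claims put $R=E(X)$.

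(a) If $R\cong E(X')$, then $X'$ is an invertible $(R,B')$-bimodule, and we take $J=(X')^\vee\otimes_RX$. The converse follows from $J\otimes_BJ^\vee\cong B'$.

(b) Right $R$-modules in ${}_A\C_A$ form the category ${}_A\C_R$, and the equivalence $-\otimes_RX\colon{}_A\C_R\to{}_A\C_B$ sends $R$ to $X$. Likewise, $X^\vee\otimes_R-$ sends the left module $R$ to $X^\vee$.

(c) The equivalence $X\otimes_B-\otimes_BX^\vee\colon{}_B\C_B\to{}_R\C_R$ sends $\ev_X$ to the multiplication $R\otimes_AR\to R$.

(d) The dual of the morphism $\coev_X$ is $\ev_{X^\vee}$.
\end{proof}

\section{Separable algebras in finite tensor categories}\label{sec:general}

\subsection{Connected Frobenius representatives}

Our use of traces below is modeled on the theory of negligible objects \cite{EOss}. That an isomorphism $X^{\vee\vee}\cong X$ makes an internal End Frobenius is known; see \cite{Shimizu}, and \cite{Schaumann} for the semisimple case.

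\begin{lemma}\label{lem:split}
Let $A,B,B'$ be simple algebras, and let $X\in{}_A\C_B$ and $Y\in{}_B\C_{B'}$ be nonzero.
\begin{enumerate}
\item If $X$ is split, then so is one of its composition factors.
\item Suppose that $X$ is simple and split. Then $X^{\vee\vee}\cong X$, every such isomorphism has nonzero trace, and $E(X)$ is Frobenius with $m\Delta=\id$. Further, $E(X)$ is special Frobenius if and only if $X^\vee$ is split.
\item If $X$ and $Y$ are split, then so is $X\otimes_BY$. If $X\otimes_BY$ is split, then so is $Y$.
\item If $X\otimes_BY$ is simple and split, and $X^{\vee\vee}\cong X$, then $X$ is split.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $f\colon X^{\vee\vee}\to X$ with $\tr(f)\neq0$. If $(X_i)$ is the socle filtration of $X$, then $(X_i^{\vee\vee})$ is the socle filtration of $X^{\vee\vee}$. Every morphism preserves socle filtrations, so by additivity $f$ has nonzero trace on some semisimple layer $\bigoplus_jS_j$, with $S_j$ simple. That trace is the sum of the traces of the diagonal components $S_j^{\vee\vee}\to S_j$. One of these is nonzero, and \eqref{eq:split} applies.

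(b) The first two claims follow from \eqref{eq:split} and Schur's lemma. Choose an isomorphism $f$ with $\tr(f)=1$, and set
\[
s=(\id\otimes f)\,\coev_{X^\vee}\colon B\to X^\vee\otimes_AX,\qquad
\varepsilon=\ev_{X^\vee}\,(f^{-1}\otimes\id)\colon E(X)\to A.
\]
These maps satisfy the snake identities. So $\Delta=\id_X\otimes s\otimes\id_{X^\vee}$ is a comultiplication with counit $\varepsilon$. It is a bimodule map, and $m\Delta=\tr(f)\,\id=\id$. The space $\Hom(E(X),A)\cong\Hom(X,X^{\vee\vee})$ is spanned by $\varepsilon$, so $\varepsilon u\neq0$ as soon as $u$ has a retraction. Conversely, the unit of a special Frobenius algebra has a retraction. Now use Proposition~\ref{prop:dictionary}(d).

(c) Both claims follow from $\ev_{X\otimes_BY}=\ev_Y(\id\otimes\ev_X\otimes\id)$.

(d) The bimodule $Y$ is simple, since $X\otimes_B-$ is exact and faithful, and it is split by (c). So there are isomorphisms $f\colon X^{\vee\vee}\to X$ and $f'\colon Y^{\vee\vee}\to Y$. By (b), $\tr(f)\tr(f')=\tr(f\otimes f')\neq0$.
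\end{proof}

\begin{theorem}\label{thm:division}
Every indecomposable, separable algebra $R$ in $\C$ is Morita equivalent to a separable division algebra. Every separable division algebra is Frobenius with $m\Delta=\id$, and is simple as a left module over itself.
\end{theorem}

\begin{proof}
Regard $X=R$ as an object of ${}_\unit\C_R$. Then $E(X)=R$, so $X$ is split. By Lemma~\ref{lem:split}(a), it has a split composition factor $S$. The algebra $E(S)$ is Morita equivalent to $R$, and is a separable division algebra by Proposition~\ref{prop:dictionary}(b,c). If $R$ is already a division algebra, then $X$ is simple, and Lemma~\ref{lem:split}(b) and Proposition~\ref{prop:dictionary}(b) give the second statement.
\end{proof}

\subsection{Finiteness in characteristic zero}

We use the classical comparison of tangent spaces with orbits, as in the proofs of Ocneanu rigidity \cite[Section~9.1]{EGNO} and of \cite[Theorem~1.1]{AGP}. To fix the underlying object, we will replace a separable algebra by a Morita equivalent algebra that is projective in $\C$. The new algebra need not be separable. However, it is a bimodule retract of a fixed algebra, and in characteristic zero this suffices.

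\begin{lemma}\label{lem:rigid}
Let $p=0$. Fix an object $W$ and an algebra $F$ in $\C$. Consider the morphisms $m\colon W\otimes W\to W$ for which there exist $\varphi\colon W\to F$ and $r\colon F\to W$ with
\begin{equation}\label{eq:retract}
\begin{aligned}
\varphi\,m&=m_F(\varphi\otimes\varphi),&\quad r\,m_F(\varphi\otimes\id_F)&=m(\id_W\otimes r),\\
r\,\varphi&=\id_W,& r\,m_F(\id_F\otimes\varphi)&=m(r\otimes\id_W).
\end{aligned}
\end{equation}
These morphisms $m$ form finitely many orbits under $\Gamma=\Aut_\C(W)$.
\end{lemma}

\begin{proof}
The solutions $(m,\varphi,r)$ of \eqref{eq:retract} form a closed subvariety $\mathcal S$ of a finite-dimensional vector space. The group $\Gamma$ is open in $\End_\C(W)$, so it is a connected algebraic group. It acts on $\mathcal S$ by
\[
g\cdot(m,\varphi,r)=\bigl(g\,m\,(g^{-1}\otimes g^{-1}),\ \varphi g^{-1},\ gr\bigr),
\]
and the projection $\pi(m,\varphi,r)=m$ is equivariant.

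Let $(\dot m,\dot\varphi,\dot r)$ be tangent to $\mathcal S$ at $(m,\varphi,r)$. Differentiating the first equation gives
\[
\dot\varphi\,m+\varphi\,\dot m=m_F(\dot\varphi\otimes\varphi)+m_F(\varphi\otimes\dot\varphi).
\]
Compose with $r$, put $h=r\dot\varphi\in\End_\C(W)$, and use the other three equations. We get
\[
\dot m=m(h\otimes\id)+m(\id\otimes h)-h\,m .
\]
This is the derivative of the action on $m$ in the direction $-h$. So, at every point, the image of $d\pi$ is tangent to the orbit $\Gamma m$.

We now show by Noetherian induction that $\pi(\mathcal S')$ is a finite union of orbits for every closed $\Gamma$-stable subvariety $\mathcal S'\subset\mathcal S$. Since $\Gamma$ is connected, we may take $\mathcal S'$ irreducible. Let $\mathcal Y$ be the closure of $\pi(\mathcal S')$. As $p=0$, generic smoothness gives a point $s\in\mathcal S'$ at which the differential of $\pi|_{\mathcal S'}$ has rank $\dim\mathcal Y$. The orbit of $\pi(s)$ therefore has dimension $\dim\mathcal Y$. Being locally closed, it is open in the irreducible variety $\mathcal Y$. The complement of its preimage is a proper closed $\Gamma$-stable subset of $\mathcal S'$, to which the induction hypothesis applies.
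\end{proof}

\begin{theorem}\label{thm:finite}
If $p=0$, then $\C$ has finitely many Morita classes of indecomposable, separable algebras, and finitely many isomorphism classes of separable division algebras.
\end{theorem}

\begin{proof}
Let $P$ be the direct sum of the projective covers of the simple objects of $\C$, and let $R$ be a separable division algebra.

\emph{Step 1: the length $n$ of $R$ in $\C$ is bounded.} We have
\[
n=\dim\Hom_\C(P,R)=\dim\Hom_{\C_R}(P\otimes R,R).
\]
Since $R$ is simple in $\C_R$, there is an epimorphism $P\otimes R\to R^{\oplus n}$. Hence $n\leq\FPdim(P)$.

\emph{Step 2: $R$ is a bimodule retract of $R\otimes R^*$.} The left regular action gives an algebra map $\varphi_0=(m\otimes\id)(\id\otimes\coev_R)\colon R\to R\otimes R^*$. This makes $R\otimes R^*$ an $R$-bimodule, with left action $m\otimes\id$ and a right action that we denote by $\rho$. The map $q=\id_R\otimes u^*\colon R\otimes R^*\to R$ is left $R$-linear, and $q\varphi_0=\id$. Let $e\colon\unit\to R\otimes R$ be the composite of $u$ with a bimodule section of $m$, so that
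\[
me=u,\qquad(m\otimes\id)(\id\otimes e)=(\id\otimes m)(e\otimes\id).
\]
Put $r_0=m\,(q\rho\otimes\id_R)\,(\id_{R\otimes R^*}\otimes e)$. This map is left $R$-linear because $q$ is. It is right $R$-linear by the second identity, and $r_0\varphi_0=\id$ by the first.

\emph{Step 3: passage to projective objects.} Set
\[
N=P\otimes R,\qquad W=P\otimes R\otimes P^*,\qquad F=N\otimes N^*=P\otimes(R\otimes R^*)\otimes P^*.
\]
The algebra $W$ is the internal End of $N\in\C_R$, so it is Morita equivalent to $R$. The multiplications of $W$ and $F$ are obtained from those of $R$ and $R\otimes R^*$ by contracting the middle factors $P^*\otimes P$. So by Step 2, the maps $\varphi=\id_P\otimes\varphi_0\otimes\id_{P^*}$ and $r=\id_P\otimes r_0\otimes\id_{P^*}$ satisfy \eqref{eq:retract}.

The objects $N$ and $W$ are projective \cite[Proposition~4.2.12]{EGNO}, and have bounded length by Step 1. Thus they lie in finitely many isomorphism classes as $R$ varies. The algebra $F$ depends only on the object $N$. By Lemma~\ref{lem:rigid}, only finitely many algebras $W$ occur up to isomorphism. With Theorem~\ref{thm:division}, this proves the first claim.

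Finally, by Proposition~\ref{prop:dictionary}, a division algebra Morita equivalent to $R$ is $E(S)$ for one of the finitely many simple objects $S$ of $\C_R$.
\end{proof}

\begin{remark}
One cannot replace `division' by `connected' in the second claim. Let $\C$ be the category of finite-dimensional supermodules over the exterior Hopf superalgebra $\Lambda U$, with $U$ odd of dimension $3$. For a line $\ell\subset U$, the module $X_\ell=\Lambda U/(\ell+\Lambda^{\geq2}U)$ has superdimension $-1$ and only scalar endomorphisms. So $E(X_\ell)$ is separable and connected. The invertible objects are $\unit$ and its parity shift, and $\ell$ is the annihilator of $X_\ell$ in $U$. By Proposition~\ref{prop:dictionary}(a), these algebras are pairwise non-isomorphic.
\end{remark}

\section{Twisted group algebras of finite group schemes}\label{sec:pointed}

From now on, $G$ is a finite group scheme over $\kk$. It has coordinate algebra $\OO(G)$, group algebra $\kk G=\OO(G)^*$, order $|G|=\dim\OO(G)$ and identity component $G^\circ$. Subgroups are closed subgroup schemes, and intersections are scheme-theoretic. All cochains are normalized and take values in $\Gm$, with
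\[
d\eta(x,y)=\frac{\eta(x)\eta(y)}{\eta(xy)},\qquad
d\psi(x,y,z)=\frac{\psi(x,yz)\,\psi(y,z)}{\psi(xy,z)\,\psi(x,y)}.
\]

\begin{definition}[$\Coh(G,\omega)$, $A(L,\psi)$]
For a 3-cocycle $\omega$ on $G$, let $\C=\Coh(G,\omega)$ be the category of finite-dimensional $\OO(G)$-modules, with the tensor product given by the coproduct, and the associativity constraint given by $\omega^{-1}$. Its simple objects are the invertible objects $\delta_g$, for $g\in G(\kk)$.

A \emph{pair} $(L,\psi)$ consists of a subgroup $L$ and a 2-cochain $\psi$ on $L$ with $d\psi=\omega|_L$. The algebra $A(L,\psi)$ in $\C$ is $\kk L$ with product $x\cdot y=\psi(x,y)\,xy$.
\end{definition}

We write formulas on points, as for groups. They are read as linear maps through the cocommutative coproduct of $\kk G$; the product above is $\sum\psi(x_{(1)},y_{(1)})\,x_{(2)}y_{(2)}$.

\begin{notation}
For $M\in\C$ and a subgroup $K$, let $M[K]\subset M$ be the subobject killed by the ideal of $K$. The functor $M\mapsto M[K]$ is left exact, and
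\[
M[K][L]=M[K\cap L],\qquad(\kk L)[K]=\kk(K\cap L),\qquad M[1]=\Hom_\C(\unit,M).
\]
We say that $M$ is \emph{supported on $K$} if $M=M[K]$. Such objects form the full tensor subcategory $\Coh(K,\omega)$. We say that $\delta_g$ \emph{occurs} in $M$ if it is a composition factor. It is then also a subobject, because $\OO(G)$ is commutative. Vector spaces are viewed as objects supported on $1$, and associativity constraints involving them are trivial.
\end{notation}

\begin{lemma}\label{lem:modules}
Let $B=A(L,\psi)$. The following statements and their left-right mirror images hold.
\begin{enumerate}
\item $B$ is a division algebra, and its simple right modules are the $\delta_g\otimes B$.
\item $\dim(M\otimes_BN)=\dim M\,\dim N/|L|$. For $X\in\C_B$ we have $\dim X^\vee=\dim X$, and $\delta_g$ occurs in $X$ if and only if $\delta_{g^{-1}}$ occurs in $X^\vee$.
\item If $M\in\C_B$ is supported on $L$, then $M\cong M[1]\otimes B$.
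\item Let $K$ be a subgroup, $H=K\cap L$ and $B_H=A(H,\psi)$. If $Y\in\C_{B_H}$ is supported on $K$, then the natural map $Y\to(Y\otimes_{B_H}B)[K]$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A nonzero submodule of $B$ contains some $\delta_l$ with $l\in L(\kk)$, and the multiplication $\delta_l\otimes B\to B$ is bijective. So $B$ is simple in $\C_B$, and so is each $\delta_g\otimes B$. Any nonzero module contains some $\delta_g$, and thus receives a nonzero map from $\delta_g\otimes B$.

(b) By exactness, it suffices to note that $(\delta_g\otimes B)\otimes_BN=\delta_g\otimes N$ and $(\delta_g\otimes B)^\vee=B\otimes\delta_{g^{-1}}$.

(c) All composition factors of $M$ in $\C_B$ are isomorphic to $B$, which is an injective $\OO(L)$-module. So short exact sequences of such modules split in $\C$, and $M\mapsto M[1]$ is exact on them. The action map $M[1]\otimes B\to M$ is then an isomorphism by induction on length.

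(d) The map is injective because $\otimes_{B_H}$ is exact. The composition factors of $Y$ are of the form $\delta_g\otimes B_H$ with $g\in K(\kk)$. For these the claim holds, since $(\delta_g\otimes B)[K]=\delta_g\otimes B_H$. By left exactness, $\dim\,(Y\otimes_{B_H}B)[K]\leq\dim Y$ in general.
\end{proof}

For $g\in G(\kk)$ write ${}^gx=gxg^{-1}$, and put $J_g=\delta_g\otimes B\in\C_B$. The internal End of $J_g$ is $\delta_g\otimes B\otimes\delta_g^*$. We identify it with $\kk({}^gL)$ in such a way that ${}^gx\cdot(g\otimes1)=g\otimes x$. Right $B$-linearity then gives
\[
{}^gx\cdot(g\otimes y)=\omega({}^gx,g,y)\,\omega(g,x,y)^{-1}\,\psi(x,y)\;g\otimes xy .
\]
The module axiom, evaluated at $g\otimes1$, shows that this algebra is ${}^gB:=A({}^gL,{}^g\psi)$, where, as in \cite{Natale},
\[
{}^g\psi({}^gx,{}^gy)=\psi(x,y)\,\frac{\omega({}^gx,g,y)}{\omega({}^gx,{}^gy,g)\,\omega(g,x,y)} .
\]
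So $J_g$ is an invertible $({}^gB,B)$-bimodule. Next, an isomorphism $\kk L\to\kk L'$ in $\C$ exists only if $L=L'$, and is then multiplication by an invertible function $\eta$. It is an algebra map $A(L,\psi)\to A(L,\psi')$ exactly when $\psi'=\psi/d\eta$. We call the pairs $({}^gL,{}^g\psi/d\eta)$ the \emph{conjugates} of $(L,\psi)$.

\begin{lemma}\label{lem:invertible}
Let $B'=A(L',\psi')$, and let $J\in{}_{B'}\C_B$ be invertible. Then $J\cong J_g$ in $\C_B$ for all $g$ in some coset of $G(\kk)/L(\kk)$. For each such $g$ we have $(L',\psi')=({}^gL,{}^g\psi/d\eta)$, and $B'$ acts on $J_g$ through the isomorphism ${}^gB\cong B'$ given by $\eta$.
\end{lemma}

\begin{proof}
The equivalence $-\otimes_{B'}J$ sends the simple module $B'$ to $J$. So $J$ is simple in $\C_B$, and Lemma~\ref{lem:modules}(a) applies. Invertibility also says that the map from $B'$ to the internal End of $J$ is an isomorphism.
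\end{proof}

Thus two twisted group algebras are Morita equivalent exactly when their pairs are conjugate. We need the following classification, which we state in terms of algebras.

\begin{theorem}\cite[Theorem~5.3]{Gelaki}\label{thm:Gelaki}
Every indecomposable exact module category over $\Coh(G,\omega)$ is equivalent to the category of right modules over some $A(L,\psi)$. \qed
\end{theorem}

\section{Algebras in group scheme-theoretical categories}\label{sec:gt}

Fix a pair $(K,\beta)$. Put $A=A(K,\beta)$ and $\D=\C(G,\omega,K,\beta):={}_A\C_A$. For a second pair $(L,\psi)$ we write
\[
B=A(L,\psi),\quad H=K\cap L,\quad A_H=A(H,\beta),\quad B_H=A(H,\psi),\quad\xi=(\beta/\psi)|_H .
\]
Here $\xi$ is a 2-cocycle. A \emph{$\xi$-representation} is a finite-dimensional vector space $V$ with a morphism of schemes $\rho\colon H\to\mathrm{GL}(V)$ such that $\rho(h)\rho(h')=\xi(h,h')\rho(hh')$.

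\subsection{Construction}

\begin{lemma}\label{lem:proj}
The functor $V\mapsto V\otimes B_H$, with $h\in A_H$ acting as $\rho(h)\otimes h$, is an equivalence from $\xi$-representations to $(A_H,B_H)$-bimodules supported on $H$. As the two cochains vary, these equivalences respect tensor products. In particular:
\begin{enumerate}
\item the objects of $\D$ supported on $K$ form a tensor category equivalent to $\Rep(K)$, with forgetful functor $M\mapsto M[1]$;
\item if $V$ is irreducible, then $V\otimes B_H$ is split if and only if $\dim V$ is prime to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:modules}(c), such a bimodule is $V\otimes B_H$ as a right module, and right module maps are linear maps between the spaces $V$. A left action is an algebra map $A_H\to\End(V)\otimes B_H$. Every morphism in $\C$ between these two objects has the form $h\mapsto\rho(h)\otimes h$ with $\rho\in\End(V)\otimes\OO(H)$. It is an algebra map exactly when $\rho$ is a $\xi$-representation. This gives the equivalence.

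If $B_H'$ is a third twisted group algebra of $H$, then $(V\otimes B_H)\otimes_{B_H}(V'\otimes B_H')=V\otimes V'\otimes B_H'$, with $h$ acting as $\rho(h)\otimes\rho'(h)\otimes h$. The associativity constraints are trivial on $V$ and $V'$. Taking $(L,\psi)=(K,\beta)$ gives (a). It also follows that the dual of $V\otimes B_H$ is $V^*\otimes A_H$ with the usual evaluation and coevaluation. So the canonical isomorphism $V^{**}\cong V$ has trace $\dim V$, and (b) follows from \eqref{eq:split} and Schur's lemma.
\end{proof}

\begin{definition}[$X_V$, $A^{K,\beta}(L,\psi,V)$]\label{def:induced}
For a nonzero $\xi$-representation $V$, let $A_H$ act on $V\otimes B$ through the algebra map
\[
\iota\colon A_H\to\End(V)\otimes B,\qquad h\mapsto\rho(h)\otimes h .
\]
We define
\[
X_V:=A\otimes_{A_H}(V\otimes B)\in{}_A\C_B,\qquad A^{K,\beta}(L,\psi,V):=E(X_V)\in\D .
\]
\end{definition}

Let $Z_K$ denote $A$ as an $(A,A_H)$-bimodule, and let $T$ denote $B$ as a $(B_H,B)$-bimodule. Then
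\begin{equation}\label{eq:factor}
X_V=Y_V\otimes_{B_H}T,\qquad\text{where}\quad Y_V:=Z_K\otimes_{A_H}(V\otimes B_H).
\end{equation}
By Lemma~\ref{lem:modules}(b), $\dim X_V=[K:H]\,|L|\dim V$. By the same lemma, $M\mapsto\dim M/|K|$ is a positive character of the Grothendieck ring of $\D$, so it is the Frobenius--Perron dimension. Hence
\[
\FPdim A^{K,\beta}(L,\psi,V)=[K:H]\,[L:H]\,(\dim V)^2 .
\]

The next formula is a twisted, graded version of Puig's induction of interior algebras \cite{Puig}. For groups with $H=1$, it is the multiplication of \cite[Section~6]{M+}.

\begin{proposition}\label{prop:formula}
If $K/H$ is \'etale, then
\[
A^{K,\beta}(L,\psi,V)\cong\bigl(A\otimes_{A_H}(\End(V)\otimes B)\bigr)\otimes_{A_H}A .
\]
Take points $a,b,a',b'$ of $K$ and $x,x'$ of $L$, and let $s\in\End(V)\otimes x$ and $s'\in\End(V)\otimes x'$. The product of $(a\otimes s)\otimes b$ and $(a'\otimes s')\otimes b'$ vanishes off the open and closed locus where $ba'\in H$. On that locus it equals
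\[
\frac{\omega(axb,a'x',b')\,\omega(b,a',x')\,\beta(b,a')}{\omega(ax,b,a'x')\,\omega(a,x,ba'x')}\;
\bigl(a\otimes s\cdot(\iota(ba')\cdot s')\bigr)\otimes b' .
\]
The unit sends $1\in A$ to $\sum_t\beta(t,t^{-1})^{-1}(t\otimes1)\otimes t^{-1}$, where $t$ runs over representatives of $K(\kk)/H(\kk)$.
\end{proposition}

\begin{proof}
We have $K=\bigsqcup_t tH$, so $A=\bigoplus_t\delta_t\otimes A_H=\bigoplus_tA_H\otimes\delta_{t^{-1}}$. The projection $\mathrm{pr}\colon A\to A_H$ is a map of $A_H$-bimodules. The pairing $\mathrm{pr}\circ m_A$ identifies the $(A_H,A)$-bimodule $A$ with $Z_K^\vee$, summand by summand. Its coevaluation sends $1$ to $\sum_t\beta(t,t^{-1})^{-1}t\otimes t^{-1}$, because $\beta(t^{-1},t)=\omega(t,t^{-1},t)\beta(t,t^{-1})$. Now
\[
E(X_V)=Z_K\otimes_{A_H}E(V\otimes B)\otimes_{A_H}Z_K^\vee,\qquad E(V\otimes B)=\End(V)\otimes B .
\]
The multiplication applies $\mathrm{pr}\circ m_A$ to $b\otimes a'$ and then multiplies in $\End(V)\otimes B$. The four values of $\omega$ come from rebracketing $((ax)b)((a'x')b')$ as $(a(x((ba')x')))b'$.
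\end{proof}

\subsection{Classification up to isomorphism}

We include a proof of the description of simple bimodules \cite{Ostrik,GS} in the form that we need.

\begin{lemma}\label{lem:simples}
The functor $V\mapsto X_V$ is exact and fully faithful. It gives a bijection on isomorphism classes from irreducible $\xi$-representations to simple objects of ${}_A\C_B$ in which $\delta_1$ occurs.
\end{lemma}

\begin{proof}
Exactness is clear. Under Lemma~\ref{lem:proj}, the functor is left adjoint to $X\mapsto X[H]$. By Lemma~\ref{lem:modules}(d) and its mirror image, $X_V[K]=Y_V$ and $Y_V[L]=V\otimes B_H$. So the unit of the adjunction is an isomorphism, and the functor is fully faithful.

The set of $g$ such that $\delta_g$ occurs in a given bimodule is a union of $(K(\kk),L(\kk))$-double cosets. For $X_V$ it is $K(\kk)L(\kk)$. Thus $\delta_1$ occurs in every nonzero subbimodule $X'\subset X_V$, and $X'[H]\neq0$. If $V$ is irreducible, this forces $X'[H]=V\otimes B_H$, and so $X'=X_V$. Conversely, let $X$ be simple with $\delta_1$ occurring in it. A simple subbimodule $V\otimes B_H$ of $X[H]\neq0$ gives a nonzero map $X_V\to X$, which is an isomorphism.
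\end{proof}

\begin{definition}
The \emph{$K$-conjugates} of a triple $(L,\psi,V)$ are the triples $({}^gL,{}^g\psi/d\eta,V')$, where $g\in K(\kk)$, $\eta$ is a 1-cochain on ${}^gL$, and $V'$ is isomorphic to $V$ with the action
\begin{equation}\label{eq:conj}
\rho'({}^gh)=\eta({}^gh)\,\frac{\beta({}^gh,g)}{\beta(g,h)}\,\rho(h),\qquad h\in H.
\end{equation}
For $\eta=1$ we denote this representation by ${}^gV$.
\end{definition}

\begin{theorem}\label{thm:iso}
Up to isomorphism, the division algebras in $\D$ are the algebras $A^{K,\beta}(L,\psi,V)$ with $V$ irreducible. Two of them are isomorphic if and only if their triples are $K$-conjugate.
\end{theorem}

\begin{proof}
These are division algebras by Lemma~\ref{lem:simples} and Proposition~\ref{prop:dictionary}(b). Conversely, by Proposition~\ref{prop:dictionary} and Theorem~\ref{thm:Gelaki}, a division algebra is $E(X)$ for a simple $X\in{}_A\C_B$ with $B=A(L,\psi)$. Choose $\delta_g$ occurring in $X$. Replace $B$ by ${}^gB$, and $X$ by $X\otimes_BJ_g^\vee\cong X\otimes\delta_{g^{-1}}$. This does not change $E(X)$, and now $\delta_1$ occurs in $X$. So $X\cong X_V$ by Lemma~\ref{lem:simples}.

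Next we show that $K$-conjugate triples give isomorphic algebras. The cochain $\eta$ merely transports the construction along an isomorphism of twisted group algebras. So it suffices to prove
\begin{equation}\label{eq:XgV}
X_{{}^gV}\otimes_{{}^gB}J_g\cong X_V\qquad\text{for }g\in K(\kk).
\end{equation}
The action of $g\in A$ gives an injective map of right $B$-modules
\[
\mu\colon V\otimes J_g\cong\delta_g\otimes(V\otimes B)\to X_V,
\]
whose image generates $X_V$ as a left $A$-module. For $v\in V\subset X_V$ and $h\in H$, all relevant associativity constraints are trivial, and
\[
{}^gh\cdot(g\cdot v)=\frac{\beta({}^gh,g)}{\beta(g,h)}\;g\cdot(h\cdot v)=\mu\bigl(\rho'({}^gh)v\otimes g\otimes h\bigr),
\]
with $\rho'$ as in \eqref{eq:conj} for $\eta=1$. By right $B$-linearity, the image of $\mu$ is stable under $A({}^gH,\beta)$, which acts on $V\otimes J_g$ through ${}^gh\mapsto\rho'({}^gh)\otimes{}^gh\in\End(V)\otimes{}^gB$. In particular, ${}^gV$ is a $(\beta/{}^g\psi)$-representation of ${}^gH=K\cap{}^gL$. Thus $\mu$ induces a surjection from the left side of \eqref{eq:XgV} to the right side. It is bijective because the dimensions agree.

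Finally, suppose $A^{K,\beta}(L,\psi,V)\cong A^{K,\beta}(L',\psi',V')$, and put $B'=A(L',\psi')$. By Proposition~\ref{prop:dictionary}(a), $X_V\cong X_{V'}\otimes_{B'}J$ with $J$ invertible. Write $J\cong J_g$ as in Lemma~\ref{lem:invertible}. Since $V'\otimes J$ embeds in $X_V$, we have $g\in K(\kk)L(\kk)$, so we may choose $g\in K(\kk)$. After changing the second triple by a cochain $\eta$, we have $B'={}^gB$ and $J\cong J_g$ as bimodules. Then \eqref{eq:XgV} gives $X_{V'}\cong X_{{}^gV}$, and $V'\cong{}^gV$ by Lemma~\ref{lem:simples}.
\end{proof}

\subsection{Separable and special Frobenius algebras}

Recall that $H$ has invertible index in $L$ if the unit $\kk\to\OO(L/H)$ has a retraction in $\Rep(L)$. If $L/H$ is \'etale, the invariant forms on $\OO(L/H)$ are the multiples of summation, so the condition says that $[L:H]$ is prime to $p$. If $H$ is normal, it says that $L/H$ is linearly reductive. Note also that $K/H$ is \'etale if and only if $K^\circ\subset H$, and that otherwise $p$ divides $[K:H]$.

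We first treat the factors in \eqref{eq:factor}. Duals of bimodules supported on $K$, over algebras supported on $K$, can be computed in $\Coh(K,\omega)$. So they are again supported on $K$.

\begin{lemma}\label{lem:factors}
\begin{enumerate}
\item If $Y_V$ is split, then $K/H$ is \'etale.
\item If $K/H$ is \'etale, then $Z_K$ is split.
\item $T$ is split if and only if $H$ has invertible index in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:proj}(a), $E(Y_V)$ is a separable algebra in $\Rep(K)$. So its underlying $\kk$-algebra $E(Y_V)[1]=\End_{\C_{B_H}}(Y_V)$ is semisimple. A function $f\in\OO(K/H)$ satisfies $f(xh)=f(x)$, so it acts on $Y_V$ by a right $B_H$-module map. This map is central, because all endomorphisms of $Y_V$ in $\C$ are $\OO(K)$-linear. The action of $\OO(K)$ is faithful, since $Y_V$ is a free left $A$-module by Lemma~\ref{lem:modules}(c). Hence $\OO(K/H)$ embeds in the center of a semisimple algebra, and is reduced.

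(b) We claim that $E(Z_K)=\OO(K/H)$ in $\Rep(K)$, whether or not $K/H$ is \'etale. Indeed, $\End_\C(\kk K)=\OO(K)$, and $f\in\OO(K)$ commutes with the right action of $A_H$ exactly when $f(xh)\beta(x,h)=f(x)\beta(x,h)$. So $E(Z_K)[1]=\OO(K/H)$. If $\lambda_x$ denotes left multiplication by $x$, the action of $K$ from Lemma~\ref{lem:proj} is determined by $\lambda_x\circ f=(x\cdot f)\circ\lambda_x$. This says $(x\cdot f)(xy)=f(y)$, which proves the claim. When $K/H$ is \'etale, the characteristic function of the diagonal is a $K$-invariant separability element. So $Z_K$ is split by Proposition~\ref{prop:dictionary}(c).

(c) The dual $T^\vee$ is $B$ as a $(B,B_H)$-bimodule; call it $Z_L$. Double duality is a tensor autoequivalence, so $T$ is split if and only if $T^{\vee\vee}=Z_L^\vee$ is split. By Proposition~\ref{prop:dictionary}(d), this holds if and only if the unit of $E(Z_L)$ has a retraction. By the claim in (b), $E(Z_L)=\OO(L/H)$ in $\Rep(L)$.
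\end{proof}

\begin{theorem}\label{thm:sep}
Let $V$ be irreducible, and let $R=A^{K,\beta}(L,\psi,V)$.
\begin{enumerate}
\item $R$ is separable if and only if $K/H$ is \'etale, $H$ has invertible index in $L$, and $\dim V$ is prime to $p$. In this case $R$ is Frobenius with $m\Delta=\id$.
\item $R$ is special Frobenius if and only if $[K:H]\,[L:H]\dim V$ is prime to $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If the three conditions hold, then $Z_K$, $V\otimes B_H$ and $T$ are split by Lemmas~\ref{lem:proj}(b) and~\ref{lem:factors}. Their product $X_V$ is split by Lemma~\ref{lem:split}(c), and Lemma~\ref{lem:split}(b) gives the Frobenius structure.

Conversely, suppose that the simple bimodule $X_V=Y_V\otimes_{B_H}T$ is split. Then $T$ is split by Lemma~\ref{lem:split}(c), so $H$ has invertible index in $L$. Both $X_V$ and $T$ are simple and split, hence isomorphic to their double duals. Therefore
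\[
Y_V^{\vee\vee}\otimes_{B_H}T\;\cong\;X_V^{\vee\vee}\;\cong\;Y_V\otimes_{B_H}T .
\]
Apply the functor $M\mapsto M[K]$, which takes $(A,B)$-bimodules to $(A,B_H)$-bimodules. Both $Y_V$ and $Y_V^{\vee\vee}$ are supported on $K$, so Lemma~\ref{lem:modules}(d) yields $Y_V^{\vee\vee}\cong Y_V$. By Lemma~\ref{lem:split}(d), $Y_V$ is split. So $K/H$ is \'etale by Lemma~\ref{lem:factors}(a). Lastly, the right factor $V\otimes B_H$ of $Y_V$ is split by Lemma~\ref{lem:split}(c), so $\dim V$ is prime to $p$.

(b) By Lemma~\ref{lem:split}(b), $R$ is special Frobenius exactly when $X_V$ and $X_V^\vee$ are both split. By Lemma~\ref{lem:modules}(b), $X_V^\vee$ is a simple $(B,A)$-bimodule of the same dimension as $X_V$, and $\delta_1$ occurs in it. Apply Lemma~\ref{lem:simples} with the two pairs exchanged. We find that $X_V^\vee$ is induced from an irreducible $\xi^{-1}$-representation of dimension $\dim V$. By (a), both bimodules are split exactly when $K/H$ and $L/H$ are \'etale, $H$ has invertible index in $K$ and in $L$, and $\dim V$ is prime to $p$. By the remarks preceding Lemma~\ref{lem:factors}, this is the stated condition.
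\end{proof}

If $V$ is reducible and $X_V$ is split, then some irreducible subquotient of $V$ satisfies the conditions of (a), by Lemmas~\ref{lem:split}(a) and~\ref{lem:simples}. So Proposition~\ref{prop:formula} applies to every separable algebra $A^{K,\beta}(L,\psi,V)$.

\begin{remark}\label{rem:Hecke}
Let $G$ be a group. The twisted Hecke algebra of \cite{M+} is $E(A\otimes B)=A\otimes B\otimes A^*$, with $A^*$ identified with $A$. The free bimodule $A_H\otimes B_H$ corresponds to the regular $\xi$-representation $V_{\mathrm{reg}}$, so this algebra is $A^{K,\beta}(L,\psi,V_{\mathrm{reg}})$. Passing to an irreducible $V$ divides its Frobenius--Perron dimension by $(|H|/\dim V)^2$.

Moreover, $A\otimes B$ is the tensor product of $A\in{}_A\C_\unit$ and $B\in{}_\unit\C_B$. By Lemma~\ref{lem:factors}, the first factor is split, and the second is split exactly when $|L|$ is prime to $p$. By Lemma~\ref{lem:split}(c), the twisted Hecke algebra is thus separable exactly when $|L|$ is prime to $p$. This can fail for $(L,\psi)=(K,\beta)$, the class of the unit object of $\D$.
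\end{remark}

\section{Representation theory of group scheme-theoretical categories}\label{sec:rep}

We now determine which indecomposable exact $\D$-module categories come from separable algebras. One more fact on projective representations is needed.

\begin{lemma}\label{lem:degree}
There is an irreducible $\xi$-representation of dimension prime to $p$ if and only if the class of $\xi$ in $H^2(H,\Gm)$ has finite order prime to $p$.
\end{lemma}

\begin{proof}
If $V$ has dimension $n$, then $\xi^n=d(\det\rho)$, which proves one direction. For the other we may assume $p>0$. Suppose $\xi^n=d\theta$ with $n$ prime to $p$. The ring $\OO(H)$ is a product of local Artin rings with residue field $\kk$, so $\theta$ has a normalized $n$-th root. After changing $\xi$ by a coboundary, we have $\xi^n=1$. Then $\xi$ takes values in the \'etale group $\mu_n$, so it is inflated from the finite group $H/H^\circ$. On a Sylow $p$-subgroup of this group, its class is killed by both $n$ and a power of $p$. So that subgroup has a one-dimensional $\xi$-representation. The induced representation has dimension prime to $p$, and hence so does one of its composition factors.
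\end{proof}

\begin{theorem}\label{thm:Morita}
The following statements hold in $\D=\C(G,\omega,K,\beta)$.
\begin{enumerate}
\item Sending $(L,\psi)$ to the Morita class of $A^{K,\beta}(L,\psi,V)$, for any $V$, gives a bijection from conjugacy classes of pairs to Morita classes of simple algebras.
\item The class of $(L,\psi)$ contains a separable algebra if and only if, after replacing $(L,\psi)$ by a conjugate, $K^\circ\subset L$, $H$ has invertible index in $L$, and the class of $\xi$ has finite order prime to $p$.
\item It contains a special Frobenius algebra if and only if, after replacing $(L,\psi)$ by a conjugate, $[K:H]\,[L:H]$ is prime to $p$ and the class of $\xi$ has finite order prime to $p$.
\end{enumerate}
In \textnormal{(b)} and \textnormal{(c)}, a connected Frobenius representative with the stated property is $A^{K,\beta}(L,\psi,V)$, for any irreducible $V$ of dimension prime to $p$.
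\end{theorem}

\begin{proof}
(a) As an algebra in $\C$, $A^{K,\beta}(L,\psi,V)$ is Morita equivalent to $A(L,\psi)$. Now apply Proposition~\ref{prop:forget}, Lemma~\ref{lem:invertible} and Theorem~\ref{thm:Gelaki}.

(b) By Theorem~\ref{thm:division}, the class contains a separable algebra if and only if it contains a separable division algebra. By (a) and Theorem~\ref{thm:iso}, its division algebras are those attached to the conjugates of $(L,\psi)$. So the claim follows from Theorem~\ref{thm:sep}(a) and Lemma~\ref{lem:degree}.

(c) The conditions suffice by Theorem~\ref{thm:sep}(b) and Lemma~\ref{lem:degree}. For the converse we may assume $p>0$. Let $E(X)$ be special Frobenius, with $X\in{}_A\C_B$ not necessarily simple. Then $X$ and $X^\vee$ are split by Proposition~\ref{prop:dictionary}(c,d). Conjugate $(L,\psi)$ so that the conditions of (b) hold. Apply (b) also to the separable algebra $E(X^\vee)$ in ${}_B\C_B$. This gives a conjugate $K'$ of $K$ such that $L^\circ\subset K'$ and $K'\cap L$ has invertible index in $K'$. Now $K^\circ\subset L^\circ\subset(K')^\circ$, and the outer terms have the same order, so all three coincide. Thus $L/H$ and $K'/(K'\cap L)$ are \'etale, and so have order prime to $p$. Writing $|\cdot|_p$ for the $p$-part of the order, we obtain
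\[
|L|_p=|H|_p\leq|K|_p=|K'\cap L|_p\leq|L|_p .
\]
Hence $[K:H]$ is prime to $p$ as well.
\end{proof}

\begin{corollary}\label{cor:Sylow}
Let $G$ be a finite group.
\begin{enumerate}
\item If $p=0$, then the isomorphism classes of connected separable algebras in $\D$ are in bijection with the $K$-conjugacy classes of triples $(L,\psi,V)$ with $V$ irreducible. All of these algebras are special Frobenius, and each Morita class of indecomposable, separable algebras contains one.
\item If $p>0$, then the class of $(L,\psi)$ contains a separable algebra if and only if a Sylow $p$-subgroup of $L$ is conjugate in $G$ to a subgroup of $K$. It contains a special Frobenius algebra if and only if the Sylow $p$-subgroups of $K$ and $L$ are conjugate in $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Here $\D$ is fusion, so the modules over a separable algebra are semisimple. A connected separable algebra is therefore a division algebra. Apply Theorems~\ref{thm:iso}, \ref{thm:sep} and~\ref{thm:Morita}.

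(b) The group $H^2(H,\kk^\times)$ is torsion, and it has no $p$-torsion because $\kk^\times$ is uniquely $p$-divisible. So the condition on $\xi$ in Theorem~\ref{thm:Morita} is automatic. The other conditions say that $H$ contains a Sylow $p$-subgroup of $L$, respectively of both $K$ and $L$.
\end{proof}

In particular, the algebra of functions on $\mathbb Z/p$ is separable in $\Rep(\mathbb Z/p)$, but is not Morita equivalent to any special Frobenius algebra. So for $p>0$ one cannot add `special' to Theorem~\ref{thm:division}. We close by showing that Theorem~\ref{thm:finite} needs characteristic zero.

\begin{example}\label{ex:infinite}
Let $p>0$, and let $G=\alpha_p\rtimes\mu_p$ be the group scheme of affine maps $z\mapsto az+b$ with $a^p=1$ and $b^p=0$. Take $\omega=1$ and $K=1$, so that $\D=\Coh(G,1)$ has Frobenius--Perron dimension $p^2$. For $t\in\kk$, let $L_t$ be the stabilizer of $t$, defined by $b=t(1-a)$. These subgroups are pairwise distinct, and each is isomorphic to the linearly reductive group scheme $\mu_p$. By Theorem~\ref{thm:sep}(a), each $A(L_t,1)$ is a separable division algebra. Since $G(\kk)$ is trivial, no two of the pairs $(L_t,1)$ are conjugate. So these algebras lie in infinitely many Morita classes.
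\end{example}

\end{document}
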